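\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\bar\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title{\itshape The exact almost sure rate of Euler approximations for stochastic differential equations with and without delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
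\noindent The error of the Euler scheme with step $1/n$, multiplied by $\sqrt{3n/\log n}$, is shown to be almost surely relatively compact, and its set of limit points is identified. The noise may be degenerate, delays are allowed, and the diffusion coefficient is assumed to have a locally H\"older derivative. Along dyadic steps a law of the iterated logarithm holds instead. Under local Lipschitz conditions alone, the rate is $\sqrt{\log n/n}\,\exp(\mathcal O(\sqrt{\log\log n}))$, and this cannot be improved.
\end{abstract}

\section{Introduction}

A simulation of a stochastic differential equation (SDE) follows a single path of the noise, and one would like to know how fast the error along that path decays. For the Euler scheme $X_n$ with step $1/n$ and locally Lipschitz coefficients, Gy\"ongy \cite{G} proved that the error is almost surely $\mathcal O(n^{-\gamma})$ for every $\gamma<1/2$. This was extended to stochastic delay differential equations (SDDEs) by Kloeden and Neuenkirch \cite{KN} and, under local conditions, by Gy\"ongy and Sabanis \cite{GS}. Rough path methods give the same rate, see \cite{ST}. All these bounds lose an arbitrarily small power of $n$.

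The distribution of the error for a fixed large $n$ is better understood. A central limit theorem is proved in \cite{KP} and \cite{JP}, and deviation results are given in \cite{Cl} and \cite{Jin}. Such results do not determine the almost sure rate, which depends on the joint behaviour of the errors on different grids. The closest work known to us is that of Chen, Chen and Hong \cite{CCH}. For additive noise, where the error has order $1/n$, they prove a law of the iterated logarithm along geometric sequences of step sizes.

We determine the almost sure rate for multiplicative noise along the whole sequence of steps $1/n$. Theorem \ref{T1} is a functional law of Strassen's type \cite{S}, but with a single logarithm. To our knowledge it is new even for scalar equations without delay. For example, if $dX=X\,dW$ and $X(0)=1$, then
\[
\limsup_{n\to\infty}\sqrt{\frac n{\log n}}\;|X_n(1)-X(1)|=\frac{X(1)}{\sqrt3}\qquad\text{(a.s.)}.
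\]
This logarithm is present at a fixed time, so it is not the one caused by interpolation between grid points, as in \cite{MG}. Nor is the constant predicted by the central limit theorem: independent errors would give $1$ in place of $1/\sqrt3$. The explanation is that two thirds of the variance come from a term which varies slowly with $\log n$ and is almost surely negligible. The remaining third oscillates with the grid, and is nearly independent for most pairs of grids.

Our second aim is the sharp rate under the local Lipschitz conditions of \cite{G} and \cite{GS}, where the equation cannot be linearised. Theorems \ref{T3} and \ref{T4} show that a further factor $\exp(c\sqrt{\log\log n})$ then appears. The case of a merely monotone drift, also considered in those papers, is not treated here.

The following notation is used. We write $|\cdot|$ for Euclidean norms, $|I|$ for the length of an interval, $|Z|_T=\sup_{0\le t\le T}|Z(t)|$, and $\|\cdot\|_p$ for the norm of $L^p(\Omega)$. The fractional part of $x$ is $\{x\}$. For a continuous martingale $M$, the increment over $I$ of the trace of its bracket is $\langle M\rangle_I$. The letters $C$ and $\zeta$ denote constants and almost surely finite random variables, respectively. They do not depend on $n$ and may change from line to line.

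\section{Main Results}

Let $W$ be an $m$-dimensional Wiener martingale with respect to a filtration $(\F_t)$ satisfying the usual conditions. Fix positive numbers $T,T_0,\tau$ and an integer $k\ge0$. Put $\delta_0(t)=t$ and, as in \cite{GS}, let $\delta_1,\dots,\delta_k$ be nondecreasing functions with $-T_0\le\delta_i(t)\le\lfloor t/\tau\rfloor\tau$. For an $\R^d$-valued process $Z$ we write $Z(\delta(t))=(Z(\delta_0(t)),\dots,Z(\delta_k(t)))$. Consider
\begin{equation}\label{sdde}
dX(t)=\beta(t,X(\delta(t)))\,dt+\alpha(t,X(\delta(t)))\,dW(t),\qquad X=\xi\ \text{ on }[-T_0,0].
\end{equation}
Here $\xi$ is continuous and $\F_0$-measurable, and $\beta$, $\alpha$ are Borel functions on $[0,T]\times\R^{d(k+1)}$ with values in $\R^d$ and $\R^{d\times m}$. The case $k=0$ is that of an SDE.

Let $\kappa_n(t)=\lfloor nt\rfloor/n$. Fix a set $\D\subset\{0,\dots,k\}$ containing $0$, which lists the arguments to be discretised. For $i\in\D$ we require $\delta_i(t)=t-\tau_i$ with distinct constants $\tau_i$, so that $\tau_0=0$. Set
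\[
\eta_{ni}(t)=\kappa_n(\kappa_n(t)-\tau_i)\quad(i\in\D),\qquad \eta_{ni}=\delta_i\quad(i\notin\D).
\]
The Euler scheme is
\begin{equation}\label{euler}
dX_n(t)=\beta(t,X_n(\eta_n(t)))\,dt+\alpha(t,X_n(\eta_n(t)))\,dW(t),\qquad X_n=\xi\ \text{ on }[-T_0,0].
\end{equation}
For $\D=\{0\}$ this is the scheme of \cite{G} and \cite{GS}. For $\D=\{0,\dots,k\}$ it is the usual scheme for fixed delays, which need not be multiples of the step. If $\D\ne\{0\}$, we assume that $\xi$ has Lipschitz paths, and extend $X$ and $X_n$ by $\xi(-T_0)$ to the left of $-T_0$.

We assume throughout that \eqref{sdde} has a solution $X$ on $[0,T]$. The conditions we use are the following.
\begin{itemize}
\item[$(A_1)$] For each $R$, the functions $\beta$ and $\alpha$ are bounded on $[0,T]\times\{|x|\le R\}$.
\item[$(A_2)$] For each $R$, the functions $\beta(t,\cdot)$ and $\alpha(t,\cdot)$ are Lipschitz on $\{|x|\le R\}$, uniformly in $t$.
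\item[$(B_1)$] The derivative $\nabla\alpha(t,\cdot)$ exists and, for each $R$, is H\"older continuous on $\{|x|\le R\}$, uniformly in $t$.
\item[$(B_2)$] Almost surely, $\beta(t,\cdot)$ is differentiable at $X(\delta(t))$ for almost every $t$.
\end{itemize}
By Rademacher's theorem, $(A_2)$ implies $(B_2)$ if $k=0$ and $X(t)$ has a density for almost every $t$.

We now describe the limit set. Let $\sigma(t)$, $A(t)$ and $B(t)$ be the values of $\alpha$, $\nabla\alpha$ and $\nabla\beta$ at $(t,X(\delta(t)))$. We put $\sigma=0$ outside $[0,T]$, and $B=0$ where the derivative does not exist. Let $\sigma_a$ be the $a$th column of $\sigma$, and let $A_{ib}$ be the $d\times d$ block of $A$ obtained by differentiating the $b$th column of $\alpha$ in the $i$th argument. Define
\[
\Theta_{iab}(t)=A_{ib}(t)\sigma_a(t-\tau_i),\qquad
h_\varphi(t)=\sum_{i\in\D}\sum_{a,b=1}^m\int_0^t\Theta_{iab}(s)\varphi_{iab}(s)\,ds
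\]
for $\varphi$ in the Hilbert space $\mathcal H=L^2([0,T];\R^{\D\times m\times m})$.

Let $H$ be the space of absolutely continuous $h:[0,T]\to\R^d$ with $h(0)=0$ and $\|h\|_H=\|h'\|_{L^2}<\infty$. For $h\in H$ consider the linear SDDE
\begin{equation}\label{lin}
U(t)=h(t)+\int_0^tB(s)U(\delta(s))\,ds+\int_0^tA(s)U(\delta(s))\,dW(s),
\end{equation}
with $U=0$ at negative times. By Lemma \ref{LS} below, there is a random compact injective linear operator $S:H\to C([0,T];\R^d)$ such that $Sh$ solves \eqref{lin} for each $h$. It is unique up to a null set, since $H$ is separable. Define the random compact ellipsoid
\[
\mathcal K=\{Sh_\varphi:\ \|\varphi\|_{\mathcal H}\le1\}.
\]

\begin{theorem}\label{T1}
Assume $(A_1)$, $(A_2)$, $(B_1)$ and $(B_2)$. Then, almost surely, the sequence
\[
\sqrt{\frac{3n}{\log n}}\,(X_n-X),\qquad n=2,3,4,\dots,
\]
is relatively compact in $C([0,T];\R^d)$ and its set of limit points is $\mathcal K$.
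\end{theorem}

\begin{theorem}\label{T2}
Assume in addition that the numbers $\tau_i$, $i\in\D$, are dyadic rationals (no restriction if $\D=\{0\}$). Then the conclusion of Theorem \ref{T1} holds for the sequence
\[
\sqrt{\frac{n}{\log\log n}}\,(X_n-X),\qquad n=4,8,16,\dots
\]
\end{theorem}

\begin{remark}
Theorem \ref{T1} gives
\begin{equation}\label{const}
\limsup_{n\to\infty}\sqrt{\frac n{\log n}}\,|X_n-X|_T=\frac1{\sqrt3}\max_{U\in\mathcal K}|U|_T\qquad\text{(a.s.)}.
\end{equation}
The right side is finite, and it is positive unless $\Theta(t)=0$ for almost every $t$. If $k=0$, then $Sh(t)=\Phi(t)\int_0^t\Phi^{-1}h'\,ds$, where $\Phi$ is the fundamental matrix of \eqref{lin}. The right side of \eqref{const} is then $\max_t(\lambda_{\max}(V(t))/3)^{1/2}$, where
\[
V(t)=\Phi(t)\Big(\sum_{a,b}\int_0^t\Phi^{-1}\Theta_{0ab}\,(\Phi^{-1}\Theta_{0ab})^{\top}ds\Big)\Phi(t)^{\top}.
\]
The conditional covariance in the central limit theorem of \cite{KP} is $V(t)/2$.
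\end{remark}

The next theorem needs no differentiability. For $\D=\{0\}$ its assumptions are those of the Lipschitz case of Theorem 2.3 in \cite{GS}.

\begin{theorem}\label{T3}
Assume $(A_1)$ and $(A_2)$. Then there is a finite random variable $\zeta$ such that, almost surely,
\[
|X_n-X|_T\le\sqrt{\frac{\log n}n}\,\exp\big(\zeta\sqrt{\log\log n}\big)\qquad\text{for all }n\ge3.
\]
\end{theorem}

\begin{theorem}\label{T4}
There is an SDE with $d=2$, $m=1$, $T=2$ and $\beta=0$, satisfying the assumptions of Theorem \ref{T3}, for which almost surely
\[
|X_n(T)-X(T)|\ge\sqrt{\frac{\log n}n}\,\exp\big(\tfrac13\sqrt{\log\log n}\big)\qquad\text{for infinitely many }n.
\]
There is also one in which $\alpha(t,\cdot)$ is continuously differentiable and the left side of \eqref{const} is almost surely infinite.
\end{theorem}

In particular, H\"older continuity cannot be replaced by continuity in $(B_1)$.

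\section{Preliminary Estimates}

We first localise. Multiply $\beta$ and $\alpha$ by a smooth compactly supported function equal to $1$ on $\{|x|\le R\}$. If $\D\ne\{0\}$, replace $\xi$ by $0$ on the event that its Lipschitz constant exceeds $R$. For the modified equation put
\[
e_n=X_n-X,\qquad D_n(t)=X(\eta_n(t))-X(\delta(t)).
\]
We use the Burkholder--Davis--Gundy inequality with its correct order of growth \cite{Dv}: for continuous local martingales starting from zero and $p\ge2$,
\begin{equation}\label{bdg}
\big\||M|_T\big\|_p\le C\sqrt p\,\big\|\langle M\rangle_{[0,T]}^{1/2}\big\|_p .
\end{equation}
As $0\le\delta_i-\eta_{ni}\le2/n$, it gives $\|D_n(t)\|_p\le C\sqrt{p/n}$. Since $X_n(\eta_n)-X(\delta)=e_n(\eta_n)+D_n$, Gronwall's lemma yields the classical bounds
\begin{equation}\label{classical}
\big\||e_n|_T\big\|_p\le C_pn^{-1/2},\qquad \|e_n(t)-e_n(s)\|_p\le C_pn^{-1/2}|t-s|^{1/2}.
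\end{equation}
In particular $|e_n|_T\to0$ almost surely.

Consider the event that $\xi$ is unchanged and that the original solution satisfies $\sqrt{k+1}\,|X|\le R-1$ on $[-T_0,T]$. On this event the modification does not change $X$, $\Theta$ or the solutions of \eqref{lin}. By the convergence just noted, it does not change $X_n$ for large $n$ either. These events exhaust $\Omega$ as $R\to\infty$.

Hence, in proving Theorems \ref{T1}--\ref{T3}, we may and do assume that the bounds in $(A_1)$, $(A_2)$ and, when it is imposed, $(B_1)$ are global. If $\D\ne\{0\}$, we also assume that the Lipschitz constant of $\xi$ is bounded. Condition $(B_2)$ will be used only for a fixed $\omega$, so it suffices that it holds on the above event.

\begin{lemma}\label{Linc}
Let $g_n$ be uniformly bounded predictable $\R^{d\times m}$-valued processes vanishing outside $[0,T]$, and let $i\in\D$. Almost surely, for all large $n$ and all intervals $I\subset[0,T]$,
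\[
n^2\int_I\Big|\int_{\eta_{ni}(t)}^{t-\tau_i}g_n\,dW\Big|^4dt\le C\int_I|g_n(t-\tau_i)|^4dt+n^{-1/5},
\]
where $C$ depends only on $d$ and $m$.
\end{lemma}

\begin{proof}
Let $o_j$ be the oscillation of $\int g_n\,dW$ on $I_j=[j/n,(j+1)/n]$. The left side is at most $Cn\sum o_j^4$, summed over the intervals $I_j$ within distance $2/n$ of $I-\tau_i$. By the conditional form of \eqref{bdg}, there is $C_0=C_0(d,m)$ such that
\[
Y_j=no_j^4-C_0\int_{I_j}|g_n|^4dt\quad\text{satisfies}\quad\E(Y_j|\F_{j/n})\le0 .
\]
Also $\|Y_j\|_8=\mathcal O(1/n)$ uniformly in $j$. By Burkholder's inequality, the maximum modulus of the partial sums of $Y_j-\E(Y_j|\F_{j/n})$ has $L^8$ norm $\mathcal O(n^{-1/2})$. It therefore exceeds $n^{-1/4}$ with probability $\mathcal O(n^{-2})$. By the Borel--Cantelli lemma, every sum of consecutive $Y_j$ is at most $2n^{-1/4}$ for large $n$, and the assertion follows.
\end{proof}

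The drift and the initial path contribute $\mathcal O(1/n)$ to increments over intervals of length $2/n$. Thus, for $Z=X$ and for $Z=X_n$, almost surely for all large $n$ and all $I$,
\begin{equation}\label{L4}
n^2\int_I|Z(\eta_n(t))-Z(\delta(t))|^4dt\le C(|I|+n^{-1/5}).
\end{equation}

Theorems \ref{T1} and \ref{T2} are proved together. The index $n$ runs through a set $\N$, and
\begin{align*}
&\N=\{2,3,4,\dots\},&&\lambda_n=\log n,&&\eps_n=\sqrt{\lambda_n/(3n)}&&\text{for Theorem \ref{T1}},\\
&\N=\{4,8,16,\dots\},&&\lambda_n=\log\log n,&&\eps_n=\sqrt{\lambda_n/n}&&\text{for Theorem \ref{T2}}.
\end{align*}
In both cases $\lambda_n\to\infty$ and $\sum_{n\in\N}e^{-2\lambda_n}<\infty$. Let $\mathcal I_\ell$ be the partition of $[0,T]$ into $2^\ell$ equal intervals, each containing its left endpoint. For a continuous function $u$, with increment $\Delta_Iu$ over $I$, put
\[
v_\ell(u)^2=\sum_{I\in\mathcal I_\ell}|\Delta_Iu|^2 .
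\]

\begin{lemma}\label{Lmart}
Let $M_n$, $n\in\N$, be continuous $\R^d$-valued martingales starting from zero.
\begin{itemize}
\item[(i)] Almost surely, $\limsup_n\eps_n^{-2}|M_n|_T^2\le C\limsup_nn\langle M_n\rangle_{[0,T]}$, where $C=C(d)$.
\item[(ii)] Suppose that almost surely $n\langle M_n\rangle_I\le C|I|^{1/2}$ for all large $n$ and all $I$. Then almost surely, for all large $n$ and all $\ell\ge1$,
\[
v_\ell(M_n/\eps_n)^2\le C(\ell2^{-\ell/2}+\lambda_n^{-1}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
We may take $d=1$. By the exponential martingale inequality, the event that $|M_n|_T^2\ge4\gamma\lambda_n/n$ and $\langle M_n\rangle_{[0,T]}\le\gamma/n$ has probability at most $2e^{-2\lambda_n}$. The Borel--Cantelli lemma, applied for each rational $\gamma>0$, gives (i).

For (ii) we use the method of mixtures, see \cite{PKL}. For real numbers $z_I$, $I\in\mathcal I_\ell$,
\[
\E\exp\sum_I\big(z_I\Delta_IM_n-\tfrac12z_I^2\langle M_n\rangle_I\big)\le1.
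\]
Integrate each $z_I$ against the normal law of mean $0$ and variance $s$, and apply Markov's inequality. With probability at least $1-e^{-x}$,
\[
\sum_I\frac{s|\Delta_IM_n|^2}{1+s\langle M_n\rangle_I}\le2x+\sum_I\log(1+s\langle M_n\rangle_I)\le2x+s\langle M_n\rangle_{[0,T]}.
\]
Take $s=n2^{\ell/2}$ and $x=2\lambda_n+\ell$. The exceptional probabilities are summable in $(n,\ell)$, and the denominators are bounded for large $n$ by assumption. This proves (ii).
\end{proof}

\section{Double Wiener Integrals}

Enlarging the probability space and $\F_0$, extend $W$ to negative times by an independent Wiener process. For a step function $f\in\mathcal H$ define
\[
Q_n(f)=\sqrt n\sum_{i,a,b}\int_0^Tf_{iab}(t)\big(W^a(t-\tau_i)-W^a(\eta_{ni}(t))\big)\,dW^b(t),\qquad q_n(f)=\frac{Q_n(f)}{\sqrt n\,\eps_n}.
\]
These are finite combinations of increments of continuous processes. Hence they are defined, and linear in $f$, for all step functions simultaneously.

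By a double integral with kernel $F$ we mean $Y=\sum_{a,b}\iint_{s<t}F_{ab}(t,s)\,dW^a(s)\,dW^b(t)$. Put
\[
\varrho(Y)=\sup_t\int|F(t,s)|\,ds+\sup_s\int|F(t,s)|\,dt .
\]
Diagonalising the symmetrised kernel gives $Y=\sum_j\mu_j(G_j^2-1)$ with independent standard normal $G_j$. Here $\E Y^2=2\sum\mu_j^2$, and $|\mu_j|\le C\varrho(Y)$ by Schur's test. Therefore, when $|z|\varrho(Y)$ is small enough,
\begin{equation}\label{laplace}
\log\E e^{zY}=-\sum_j\big(z\mu_j+\tfrac12\log(1-2z\mu_j)\big)=\tfrac12z^2\,\E Y^2\,\big(1+\mathcal O(|z|\varrho(Y))\big).
\end{equation}
In particular, if $s>0$ is fixed, $\E Y^2\le s^2$, $x\to\infty$ and $x^3\varrho(Y)\to0$, then
\begin{equation}\label{tail}
\PP(|Y|>x)\le2\exp\big(-x^2/(2s^2)+o(1)\big).
\end{equation}

\begin{lemma}\label{Lmax}
Consider a sequence of families $Y_1,\dots,Y_r$ of double integrals, with $r\to\infty$. Suppose that, uniformly in $j\ne l$,
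\[
\E Y_j^2\to s^2>0,\qquad\E Y_jY_l=o(1/\log r),\qquad\varrho(Y_j)=o((\log r)^{-3/2}).
\]
Then $\PP(\max_jY_j\ge\gamma s\sqrt{2\log r})\to1$ for every $\gamma\in(0,1)$.
\end{lemma}

\begin{proof}
We use the truncated second moment method. We may normalise so that $\E Y_j^2=1$. Let $x=\gamma\sqrt{2\log r}$, choose $\theta>0$ with $\gamma^2(1+2\theta)<1$, and put
\[
Z_j=e^{xY_j-x^2/2}\,\one_{\{|Y_j-x|\le\theta x\}}.
\]
By \eqref{laplace} with $z=(1\pm\theta)x$, removing the indicator changes the mean by at most $2e^{-\theta^2x^2/2+o(1)}$. So $\E Z_j\to1$, and $\E Z_j^2\le e^{(1/2+\theta)x^2}\E Z_j=o(r)$. For $j\ne l$, \eqref{laplace} applied to $Y_j+Y_l$ gives
\[
\E Z_jZ_l\le\exp\big(x^2\,\E Y_jY_l+o(1)\big)=1+o(1).
\]
Hence $\PP(\sum Z_j>0)\ge(\E\sum Z_j)^2/\E(\sum Z_j)^2\to1$. On this event $\max_jY_j\ge(1-\theta)x$. As $\gamma$ can be taken close to $1$ and then $\theta$ close to $0$, the lemma follows.
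\end{proof}

\begin{prop}\label{Pscalar}
For each step function $f$, almost surely $\limsup_{n\in\N}q_n(f)=\|f\|_{\mathcal H}$. In the setting of Theorem \ref{T1}, also $\max_{L\le n\le2L}q_n(f)\to\|f\|_{\mathcal H}$ in probability as $L\to\infty$.
\end{prop}

\begin{proof}
Assume $f\ne0$, and write $f_i$ for the matrix $(f_{iab})$. We consider only large $n$. Then the kernels arising from different $i\in\D$ have disjoint supports, even for different $n$. All double integrals indexed by $n$ below have $\varrho=\mathcal O(n^{-1/2})$. The first three steps concern Theorem \ref{T1}.

\emph{Step 1: splitting the kernel.} Put $\theta_{ni}=\lceil n\tau_i\rceil-n\tau_i\in[0,1)$ and $w=n(t-\tau_i-s)$. The condition $\eta_{ni}(t)<s<t-\tau_i$ reads $0<w<\theta_{ni}+\{nt\}$. For $0<v<1$,
\begin{equation}\label{split}
\one_{\{0<w<\theta+v\}}=g_\theta(w)+\psi(v,w-\theta),
\end{equation}
where
\[
g_\theta(w)=\one_{\{w>0\}}\min\big(1,(1+\theta-w)^+\big),\qquad\psi(v,u)=\big(\one_{\{u<v\}}-1+u\big)\one_{\{0<u<1\}}.
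\]
Observe that
\begin{equation}\label{sixth}
\int_0^1\psi(v,u)\,dv=0,\qquad\int_0^1\!\!\int_0^1\psi(v,u)^2\,dv\,du=\int_0^1u(1-u)\,du=\frac16 .
\end{equation}
By \eqref{split}, $Q_n(f)=\sum_iY_i(n,\theta_{ni})+Q_n'$, where $Y_i(\nu,\theta)$ and $Q_n'$ have the respective kernels
\[
\sqrt\nu\,f_i(t)\,g_\theta\big(\nu(t-\tau_i-s)\big),\qquad
\sqrt n\sum_if_i(t)\,\psi\big(\{nt\},n(t-\tau_i-s)-\theta_{ni}\big).
\]

\emph{Step 2: the slowly varying part.} The function $g_\theta(w)$ is bounded and Lipschitz in $(\theta,w)\in[0,1]\times(0,\infty)$, and vanishes for $w\ge2$. So $Y_i(\nu,\theta)$ is a bounded Lipschitz function of $(\log\nu,\theta)$ with values in $L^2(\Omega)$. Fix $\rho\in(0,1)$, and round $\log n$ and $\theta_{ni}$ down to multiples of $\rho$. The resulting change in $Y_i$ has variance at most $C\rho^2$. By \eqref{tail} and the Borel--Cantelli lemma, its modulus is at most $C\rho\sqrt{\log n}$ for large $n$.

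The variables $Y_i(e^{j\rho},l\rho)$, with integers $j\ge0$ and $0\le l\le1/\rho$, have bounded fourth moments. They are therefore almost surely $o(\sqrt j)$. The index $j$ corresponding to $n$ is $\lfloor\rho^{-1}\log n\rfloor$. Letting $\rho\to0$, we obtain $Y_i(n,\theta_{ni})=o(\sqrt{\log n})$ almost surely.

\emph{Step 3: the oscillating part.} By \eqref{sixth}, $\E(Q_n')^2\to\|f\|_{\mathcal H}^2/6$. So \eqref{tail} gives
\[
\PP\big(Q_n'>\gamma\|f\|_{\mathcal H}\sqrt{(\log n)/3}\big)\le n^{-\gamma^2+o(1)},
\]
which is summable for $\gamma>1$. Thus $\limsup q_n(f)\le\|f\|_{\mathcal H}$ almost surely.

For the lower bound, expand $\psi(v,u)=\sum_{j\ne0}c_j(u)e^{2\pi\mathrm ijv}$, where $|c_j|\le|j|^{-1}\one_{(0,1)}$. Let $J=\lceil(\log L)^4\rceil$. Discarding the terms with $|j|>J$ changes $Q_n'$ by at most $CJ^{-1/2}$ in $L^2(\Omega)$. The Fourier transform of the step function $|f_i|^2\one_{[0,T]}$ at $x$ is bounded by $C/(1+|x|)$. Using the Cauchy--Schwarz inequality in the variable $t-s$, we therefore get
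\[
|\E Q_n'Q_{n'}'|\le CJ^{-1/2}+C\sum_{0<|j|,|l|\le J}\frac1{|jl|\,(1+|jn-ln'|)}.
\]
Call $n,n'\in[L,2L]$ resonant if $|jn-ln'|\le J$ for some $1\le j,l\le J$. For nonresonant pairs the right side is $\mathcal O(J^{-1/2})=o(1/\log L)$. Each $n$ is resonant with at most $3J^3$ integers, itself included. Greedy selection gives at least $L/(3J^3)=L^{1-o(1)}$ pairwise nonresonant integers in $[L,2L]$. By Lemma \ref{Lmax} and Step 2,
\[
\PP\Big(\max_{L\le n\le2L}q_n(f)\ge\gamma\|f\|_{\mathcal H}\Big)\to1\qquad(\gamma<1).
\]
Events whose probabilities tend to $1$ almost surely occur infinitely often. Both assertions follow.

\emph{Step 4: dyadic steps.} For $n=2^j$ large we have $\theta_{ni}=0$, so
\[
\E Q_n(f)^2=\int_0^T|f(t)|^2\{nt\}\,dt\to\tfrac12\|f\|_{\mathcal H}^2 .
\]
As $\lambda_n\sim\log j$, the upper bound follows from \eqref{tail}. The sizes and supports of the kernels give $|\E Q_{2^j}(f)Q_{2^l}(f)|\le C2^{-|j-l|/2}$. The lower bound follows from Lemma \ref{Lmax}, applied to the indices $j\in[L,2L]$ divisible by $\lceil\log L\rceil$.
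\end{proof}

Let $\mathcal E\subset\mathcal H$ be the space of step functions whose jumps are among the points $jT2^{-\ell}+\tau_i$, with integers $j,\ell\ge0$ and $i\in\D$. The passage to a functional statement is the classical argument of Finkelstein \cite{F}.

\begin{cor}\label{Cball}
Say that $q_n\to\varphi$ if $q_n(f)\to(\varphi,f)_{\mathcal H}$ for all $f\in\mathcal E$. Almost surely, every subsequence of $\N$ has a further subsequence along which $q_n\to\varphi$ for some $\varphi$ with $\|\varphi\|_{\mathcal H}\le1$, and every such $\varphi$ is a subsequential limit.
\end{cor}

\begin{proof}
Choose an orthonormal basis $f_1,f_2,\dots$ of $\mathcal H$ whose linear span is $\mathcal E$. Apply Proposition \ref{Pscalar} to all rational combinations of the $f_j$. Almost surely, for each $r$, the sequence $(q_n(f_1),\dots,q_n(f_r))$ is bounded, and the support function of its compact set of limit points is the Euclidean norm. This set therefore lies in the unit ball and contains the unit sphere. Projecting from dimension $r+1$ shows that it is the whole ball. A diagonal argument gives both assertions.
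\end{proof}

\section{Limit Points of the Error}

Corollary \ref{Cball} has to be transferred through equation \eqref{lin}. Moment bounds of the form \eqref{classical} do not suffice for this, because we need $p$ of order $\log n$ and Gronwall's constant grows exponentially with $p$. We treat the coarse scales pathwise and the fine scales by moment bounds which are polynomial in $p$.

For an adapted c\`adl\`ag process $u$, vanishing at negative times, write $u+\cR u$ for the solution of \eqref{lin} with $u$ in place of $h$. The process $\cR u$ is continuous and linear in $u$. Gronwall's lemma gives
\begin{equation}\label{R}
\E|\cR u|_T^2\le C\,\E\int_0^T|u(\delta(t))|^2dt,\qquad\big\||\cR u|_T\big\|_p\le C_p\big\||u|_T\big\|_p .
\end{equation}
Let $B_0$ be the block of $B$ corresponding to the undelayed argument. Let $\Phi$ be the solution, starting from the identity matrix, of $d\Phi=B_0\Phi\,dt+\sum_bA_{0b}\Phi\,dW^b$. It is invertible. Put
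\[
\rho_R=T\wedge\inf\{t:|\Phi(t)|+|\Phi(t)^{-1}|\ge R\},
\]
so that $\PP(\rho_R<T)\to0$ as $R\to\infty$. Fix an integer $N$ with $T\le N\tau$.

\begin{lemma}\label{Lpoly}
For $p\ge2$ we have $\big\||\cR u|_{\rho_R}\big\|_p\le C_R\,p^{N/2}\big\||u|_T\big\|_p$, with $C_R$ independent of $p$.
\end{lemma}

\begin{proof}
The process $Z=\cR u$ satisfies $dZ=(B_0Z+f)\,dt+\sum_b(A_{0b}Z+g_b)\,dW^b$, where $|f(t)|+|g(t)|\le C(|u|_T+|Z|_{t\wedge l\tau})$ for $t<(l+1)\tau$. By variation of constants,
\[
Z(t)=\Phi(t)\int_0^t\Phi^{-1}\Big[\Big(f-\sum_bA_{0b}g_b\Big)ds+\sum_bg_b\,dW^b\Big].
\]
By \eqref{bdg}, the numbers $z_l=\||Z|_{l\tau\wedge\rho_R}\|_p$ satisfy $z_{l+1}\le C_R\sqrt p\,(\||u|_T\|_p+z_l)$. Since $z_0=0$, the assertion follows after $N$ steps.
\end{proof}

For $I\in\mathcal I_\ell$, with left endpoint $t_I$, let $G_I$ be the matrix process obtained by applying $\cR$ to the columns of $\one_I\,\mathrm{Id}$. For a continuous function $u$ define
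\[
u^\ell=\sum_{I\in\mathcal I_\ell}\one_I\,u(t_I),\qquad S_\ell u=u^\ell+\sum_{I\in\mathcal I_\ell}G_I\,u(t_I).
\]
This definition is pathwise. Since $G_I$ vanishes up to time $t_I$, we have $S_\ell u=u^\ell+\cR u^\ell$ almost surely whenever $u$ is adapted.

\begin{lemma}\label{LS}
Almost surely, for all $\ell\ge1$ and all continuous $u$,
\begin{equation}\label{level}
|S_\ell u-S_{\ell-1}u|_T\le\zeta\,\ell\,v_\ell(u).
\end{equation}
On $H$ the operators $S_\ell$ converge in norm, almost surely, to a compact injective operator $S:H\to C([0,T];\R^d)$. If $h$ is an adapted process with paths in $H$, then $Sh=h+\cR h$ almost surely.
\end{lemma}

\begin{proof}
Put $\Gamma_\ell^2=\sum_{I\in\mathcal I_\ell}|G_I|_T^2$. By the first bound in \eqref{R}, $\E\Gamma_\ell^2\le C$. So $\sum_\ell\Gamma_\ell^2/\ell^2<\infty$ and $\Gamma_\ell\le\zeta\ell$ almost surely. Since $G_I$ is additive in $I$,
\[
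S_\ell u-S_{\ell-1}u=\sum(\one_{I''}+G_{I''})\,\Delta_{I'}u,
\]
where $I'$ and $I''$ run over the left and right halves of the intervals of $\mathcal I_{\ell-1}$. The Cauchy--Schwarz inequality gives \eqref{level}.

For $h\in H$ we have $v_\ell(h)^2\le T2^{-\ell}\|h\|_H^2$. Thus the finite rank operators $S_\ell$ converge in norm to a compact operator. Its values are continuous, since $h^\ell\to h$ uniformly. For adapted $h$, \eqref{R} and stopping give $|\cR h^\ell-\cR h|_T\to0$ in probability, which identifies $Sh$.

If $h$ vanishes on $[0,l\tau]$, the delayed terms in \eqref{lin} vanish before time $(l+1)\tau$. Up to that time $Sh=\Phi\int_0^\cdot\Phi^{-1}h'\,ds$. This holds almost surely for a countable dense set of such $h$, and hence for all of them. Induction on $l$ shows that $Sh=0$ implies $h=0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Put $M_n=\int_0^\cdot AD_n\,dW$ and $u_n=M_n/\eps_n$.

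\emph{Step 1: linearisation.} We claim that almost surely
\begin{equation}\label{step1}
|e_n-M_n-\cR M_n|_T=\mathcal O(n^{-1/2})+o(|e_n|_T).
\end{equation}
Write $X_n(\eta_n)-X(\delta)=e_n(\delta)+D_n+r_n$, where $r_n=e_n(\eta_n)-e_n(\delta)$. By \eqref{classical}, $\|r_n(t)\|_p\le C_p/n$. The process $e_n$ solves \eqref{lin} with forcing $M_n+\tilde M_n+V_n$, where
\begin{align*}
\tilde M_n&=\int_0^\cdot\big[\alpha(t,X_n(\eta_n))-\alpha(t,X(\delta))-A\,(e_n(\delta)+D_n)\big]\,dW,\\
V_n&=\int_0^\cdot\big[\beta(t,X_n(\eta_n))-\beta(t,X(\delta))-B\,e_n(\delta)\big]\,dt .
\end{align*}
Let $\vartheta\in(0,1]$ be the exponent in $(B_1)$. The first integrand is bounded by $C|r_n|+C|X_n(\eta_n)-X(\delta)|^{1+\vartheta}$. By \eqref{R}, every $L^p$ norm of $|\tilde M_n+\cR\tilde M_n|_T$ is $\mathcal O(n^{-(1+\vartheta)/2})$. This quantity is therefore almost surely $o(n^{-1/2})$, and so is $\|r_n\|_{L^2(0,T)}$.

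Next, $|V_n'|\le C|D_n|+C|r_n|+\varpi_n|e_n|_T$, where the functions $\varpi_n$ are uniformly bounded. By $(B_2)$ and $|e_n|_T\to0$, they tend to zero almost everywhere. Dominated convergence and \eqref{L4} give $\|V_n\|_H=\mathcal O(n^{-1/2})+o(|e_n|_T)$. Since $V_n+\cR V_n=SV_n$, this proves \eqref{step1}.

\emph{Step 2: reduction to finitely many times.} We claim that almost surely
\begin{equation}\label{step2}
\lim_{\ell\to\infty}\limsup_{n\in\N}|u_n+\cR u_n-S_\ell u_n|_T=0 .
\end{equation}
By \eqref{bdg} and $\|D_n(t)\|_p\le C\sqrt{p/n}$, the oscillation of $u_n$ on an interval $I$ has $L^p$ norm at most $Cp|I|^{1/2}$. Hence, for $p\ge4$,
\[
\big\||u_n-u_n^\ell|_T\big\|_p\le Cp\,2^{\ell/p-\ell/2}\le Cp\,2^{-\ell/4}.
\]
Take $p=\lambda_n$, and let $\ell_n$ be the least integer with $2^{\ell_n/4}\ge\lambda_n^{N+2}$. By Lemma \ref{Lpoly}, the variable $|u_n+\cR u_n-S_{\ell_n}u_n|_{\rho_R}$ has $L^p$ norm at most $C_R/\lambda_n$. So it exceeds $e^2C_R/\lambda_n$ with probability at most $e^{-2\lambda_n}$. Using the Borel--Cantelli lemma and letting $R\to\infty$, we get
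\[
|u_n+\cR u_n-S_{\ell_n}u_n|_T\to0\qquad\text{(a.s.)}.
\]
By \eqref{L4}, $\langle M_n\rangle_I\le C|I|^{1/2}\|D_n\|_{L^4(0,T)}^2\le C|I|^{1/2}/n$ for large $n$. Lemma \ref{Lmart}(ii) and \eqref{level} now give, for large $n$,
\[
|S_{\ell_n}u_n-S_\ell u_n|_T\le\zeta\sum_{j>\ell}j^{3/2}2^{-j/4}+\zeta\,\ell_n^2\,\lambda_n^{-1/2}.
\]
As $\ell_n=\mathcal O(\log\lambda_n)$, \eqref{step2} follows.

\emph{Step 3: the limit of the forcing.} We claim that almost surely, along every subsequence for which $q_n\to\varphi$,
\begin{equation}\label{step3}
u_n(t)\to-h_\varphi(t)\qquad\text{at all points }t=jT2^{-\ell}\in[0,T].
\end{equation}
On each interval of $\mathcal I_r$ let $A^r$ and $\sigma^r$ be the averages of $A$ and $\sigma$ over the preceding interval. Let them vanish on the first interval and outside $[0,T]$. These adapted step processes are uniformly bounded and converge to $A$ and $\sigma$ in $L^4(0,T)$ for every $\omega$. Put $\Theta^r_{iab}(t)=A^r_{ib}(t)\sigma^r_a(t-\tau_i)$ and
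\[
M_n^r(t)=-\sum_{i,a,b}\int_0^t\Theta^r_{iab}(s)\big(W^a(s-\tau_i)-W^a(\eta_{ni}(s))\big)\,dW^b(s).
\]
For $t$ as in \eqref{step3}, each coordinate of $M^r_n(t)/\eps_n$ is the value of $-q_n$ at an element of $\mathcal E$ which depends on $\omega$ but not on $n$. Along the subsequence it therefore converges, and
\[
\lim_{r\to\infty}\lim_nM^r_n(t)/\eps_n=-\lim_{r\to\infty}\sum_{i,a,b}\int_0^t\Theta^r_{iab}\varphi_{iab}\,ds=-h_\varphi(t).
\]
Up to sign and a term $\mathcal O(1/n)$, the integrand of $M_n-M_n^r$ against $dW^b(s)$ is the sum over $i\in\D$ of
\[
(A_{ib}-A^r_{ib})(s)\int\sigma\,dW+A^r_{ib}(s)\int(\sigma-\sigma^r)\,dW+A^r_{ib}(s)\int\big(\sigma^r-\sigma^r(s-\tau_i)\big)\,dW .
\]
The integrals are over $[\eta_{ni}(s),s-\tau_i]$, and the last one is understood as a finite sum. For fixed $r$, the last term tends to zero uniformly and vanishes outside a set of $s$ of measure $\mathcal O(1/n)$. To the first two we apply the Cauchy--Schwarz inequality and Lemma \ref{Linc}, obtaining
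\[
\limsup_nn\langle M_n-M_n^r\rangle_{[0,T]}\le C\big(\|A-A^r\|^2_{L^4(0,T)}+\|\sigma-\sigma^r\|^2_{L^4(0,T)}\big).
\]
By Lemma \ref{Lmart}(i), $\lim_r\limsup_{n\in\N}|M_n-M_n^r|_T/\eps_n=0$ almost surely. The exceptional set does not depend on the subsequence, so \eqref{step3} holds.

\emph{Conclusion.} Fix $\omega$ outside the exceptional sets, and a subsequence along which $q_n\to\varphi$. By \eqref{step3}, $S_\ell u_n\to-S_\ell h_\varphi$ uniformly for each $\ell$. By \eqref{step2}, $u_n+\cR u_n\to-Sh_\varphi$ uniformly. Since $n^{-1/2}=o(\eps_n)$, \eqref{step1} shows first that $e_n/\eps_n$ is bounded along the subsequence, and then that it converges uniformly to $-Sh_\varphi$. As $\mathcal K=-\mathcal K$, both theorems follow from Corollary \ref{Cball}.
\end{proof}

\section{Rate of Convergence under Lipschitz Conditions}

In the absence of a linearisation, we compare $X_n$ with exact solutions restarted at about $\log n$ times, from a number of points polynomial in $\log n$. Their stability constants have lognormal tails, so the largest is $\exp(\mathcal O(\sqrt{\log\log n}))$. The local comparisons are joined by repeated bisection, in the manner of Davie \cite{Da}.

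\begin{lemma}\label{Ltail}
Let $d\Delta=f\,dt+g\,dW$ on a deterministic interval $[u,v]$, where $v-u\le h\le h_0$. Suppose that $|f|+|g|\le L(|\Delta|+r)$ and $\int_u^vr^2dt\le h\rho^2$, where $\rho\ge0$ is finite and $\F_u$-measurable. Then there is $C=C(L,h_0,d,m)$ such that, for $x\ge2$,
\[
\PP\Big(\sup_{[u,v]}|\Delta-\Delta(u)|>\big(e^{C\sqrt{xh}}-1\big)(|\Delta(u)|+\rho)\,\Big|\,\F_u\Big)\le e^{-x}.
\]
\end{lemma}

\begin{proof}
We work conditionally on $\F_u$. By approximation and scaling we may assume $|\Delta(u)|+\rho=1$. For $p\ge2$ let $\phi(t)=\|\sup_{[u,t]}|\Delta-\Delta(u)|\|_p^2$, which we may assume finite by stopping. By \eqref{bdg}, $\phi(t)\le C_0p(h+\int_u^t\phi\,ds)$, so $\phi(v)\le C_0ph\,e^{C_0ph}$. Thus the supremum exceeds
\[
e^{x/p}\sqrt{C_0ph}\;e^{C_0ph/2}
\]
with probability at most $e^{-x}$. If $xh\le1$, take $p=x$, and this level is at most $C\sqrt{xh}$. If $xh>1$, take $p=2+\sqrt{x/h}$, and it is at most $e^{C\sqrt{xh}}$. In both cases the assertion follows on increasing $C$.
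\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Extending the coefficients by zero, assume $T=N\tau$. Put
\[
K=\lceil\log n\rceil,\qquad\be=\sqrt K\,e^{-K/2},\qquad\Lambda=\exp\sqrt{\log K}.
\]
Then $\be^2\le K/n\le e\be^2$. Also $\log K=o(\Lambda)$, and $\Lambda^c=o(K)$ for every $c$. The grids and finite families below depend on $n$ only through $K$.

Construct a grid in $[-T_0,T]$ as follows, starting from $\{-T_0,0\}$. Given the grid up to $l\tau$, add the points $l\tau+j\tau/K$ for $1\le j\le K$. For each old point $s$ and each $i\ge1$, add also $\inf\{t\in[l\tau,(l+1)\tau):\delta_i(t)>s\}$ if this set is nonempty. There are at most $CK$ cells, and those in $[0,T]$ have length at most $\tau/K$. Each $\delta_i$, $i\ge1$, maps the interior of a new cell into one closed old cell. A \emph{block} $J$ is a union of consecutive closed cells, and $w(J)$ is the number of its cells divided by $K$.

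We prove the following statement by induction on $l\le N$.
\begin{itemize}
\item[$(P_l)$] There are a constant $c$ and, for each large $K$, a family $\mathcal Z$ of at most $K^c$ adapted processes on $[-T_0,l\tau]$ with piecewise continuous bounded paths, containing $X$, with the following property. Almost surely, for all large $n$ and all blocks $J\subset[-T_0,l\tau]$,
\[
|X_n-X|_{l\tau}\le\be\Lambda^c,\qquad\min_{Z\in\mathcal Z}\sup_J|X_n-Z|\le\be\Lambda^cw(J)^{1/2}.
\]
\end{itemize}
Statement $(P_0)$ is trivial, and $(P_N)$ implies the theorem. Assume $(P_l)$. From now on, blocks lie in $[l\tau,(l+1)\tau]$ unless they are called old.

\emph{Step 1: the delayed arguments.} Let $\mathcal Y$ consist of the inputs
\[
y(t)=(Z_1(\delta_1(t)),\dots,Z_k(\delta_k(t))),\qquad l\tau\le t<(l+1)\tau,\quad Z_i\in\mathcal Z .
\]
Let $Y_n$ be the same expression with every $Z_i$ replaced by $X_n$. All these are $\F_{l\tau}$-measurable. For a block $J$ put $\rho_J=\min_{y\in\mathcal Y}\esssup_J|Y_n-y|$, and let $y_J$ be the first minimiser. (If $k=0$, the input is void and $\rho_J=0$.) By $(P_l)$, for large $n$,
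\begin{equation}\label{rho}
\rho_I\le C\be\Lambda^cK^{-1/2}\ \text{ for each cell }I,\qquad\sum_J\rho_J^2\le C\be^2\Lambda^{2c},
\end{equation}
where the sum is over any collection of nonoverlapping blocks.

Indeed, the first bound follows from the choice of the grid. For the second, fix $i\ge1$. As $\delta_i$ is monotone, the convex hulls of the images of the interiors of the blocks do not overlap. Each hull lies in an old block consisting of the cells it contains and at most two more. These old blocks have at most $CK$ cells in total, counted with multiplicity.

\emph{Step 2: stability of restarted solutions.} Let $\mathcal G\ni0$ be an $\be/K$-net of the ball of radius $\be K$ in $\R^d$, with at most $CK^{2d}$ points. For a grid point $u$, $z\in\mathcal G$ and $y\in\mathcal Y$, let $Z^{u,z,y}$ solve
\[
dZ=\beta(t,Z,y(t))\,dt+\alpha(t,Z,y(t))\,dW\ \text{ on }[u,(l+1)\tau],\qquad Z(u)=X(u)+z .
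\]
The number of these solutions is polynomial in $K$, and $X$ is among them. Apply Lemma \ref{Ltail} to each pair on each block $J$, with $h=\tau w(J)$ and $x$ a large multiple of $\log K$. By the Borel--Cantelli lemma in $K$, the following holds almost surely for large $K$. For any two of these solutions $Z,Z'$, with inputs $y,y'$, and any block $J=[u,v]$ on which both are defined,
\begin{equation}\label{stab}
\sup_J|Z-Z'|\le e^{a_J}|Z(u)-Z'(u)|+(e^{a_J}-1)\esssup_J|y-y'|,\qquad a_J=C_1\sqrt{w(J)\log K}.
\end{equation}

Let $z_u$ be the first point of $\mathcal G$ nearest to $X_n(u)-X(u)$. For a block $J=[u,v]$ define
\[
Z_J=Z^{u,z_u,y_J},\qquad E(J)=\sup_J|X_n-Z_J| .
\]
Call $J$ \emph{admissible} if $|X_n-X|\le\be K$ at the left endpoint of each of its cells.

\emph{Step 3: errors on cells.} Let $I=[u,v]$ be a cell. As $z_u$ and $y_I$ are $\F_u$-measurable, $\Delta=X_n-Z_I$ is an It\^o process on $I$. Its coefficients are bounded by $C(|\Delta|+r)$, where $r=\rho_I+|X_n(\eta_n)-X_n(\delta)|$. By \eqref{L4},
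\[
\int_I|X_n(\eta_n)-X_n(\delta)|^2dt\le\frac C{Kn}\le\frac{C\be^2}{K^2}.
\]
Put $\rho_*=\be\Lambda^{c+1}K^{-1/2}$. In view of \eqref{rho}, almost surely $\int_Ir^2dt<\tau\rho_*^2/K$ for all large $n$ and all cells. Stop $\Delta$ when $\int_u^tr^2ds$ reaches $\tau\rho_*^2/K$, which thus has no effect for large $n$. For the stopped process put
\[
\gamma_I=\frac{\sqrt K\,\sup_I|\Delta-\Delta(u)|}{|\Delta(u)|+\rho_*}.
\]
This variable is $\F_v$-measurable. By Lemma \ref{Ltail} with $h=\tau/K$,
\[
\PP(\gamma_I^2>C_2x\,|\,\F_u)\le e^{-x}\qquad(2\le x\le3K).
\]
Hence $\gamma_I'=\min(\gamma_I^2/C_2,3K)$ satisfies $\E(e^{\gamma'_I/2}|\F_u)\le C$. Successive conditioning gives $\PP(\sum_I\gamma_I'>C_3K)\le e^{-3K}$ for a suitable $C_3$. The probability that some $\gamma_I^2/C_2$ exceeds $3K$ is at most $CKe^{-3K}$. These bounds are summable in $n$, so almost surely $\sum_I\gamma_I^2\le CK$ for large $n$.

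In the cells of an admissible block $J$ we have $|\Delta(u)|\le\be/K\le\rho_*$. The Cauchy--Schwarz inequality therefore gives
\begin{equation}\label{cells}
\sum_{\text{cells }I\subset J}E(I)\le\sum_{\text{cells }I\subset J}\Big(\frac\be K+\frac{2\rho_*\gamma_I}{\sqrt K}\Big)\le C\be\Lambda^{c+1}w(J)^{1/2}.
\end{equation}

\emph{Step 4: bisection.} Let $J$ be admissible with at least two cells. Split it at a grid point $s$ into a left block $J_1$ and a right block $J_2$, with $w(J_i)\le\frac23w(J)$. On $J_i$ the inputs $y_J$ and $y_{J_i}$ differ by at most $2\rho_J$ almost everywhere. Since $Z_J$ and $Z_{J_1}$ start from the same point, \eqref{stab} gives
\[
\sup_{J_1}|X_n-Z_J|\le E(J_1)+2(e^{a_J}-1)\rho_J .
\]
The same bound, increased by $\be/K$, holds for $|Z_J(s)-Z_{J_2}(s)|$. Applying \eqref{stab} on $J_2$, we arrive at
\[
E(J)\le e^{a_J}\Big(E(J_1)+E(J_2)+4(e^{a_J}-1)\rho_J+\be/K\Big).
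\]

Iterate this down to single cells. Along each branch $w$ decreases geometrically, so the product of the factors $e^{a_{J'}}$ is at most $\Lambda^C$. There are fewer than $Kw(J)$ splittings, in at most $C\log K$ generations. We have $e^{a_{J'}}-1\le\Lambda^Cw(J')^{1/2}$ for every block $J'$. The blocks of one generation do not overlap, so by \eqref{rho} they satisfy
\[
\sum_{J'}w(J')^{1/2}\rho_{J'}\le C\be\Lambda^cw(J)^{1/2}.
\]
Together with \eqref{cells}, this yields a constant $c'$ such that, almost surely for large $n$,
\begin{equation}\label{EJ}
E(J)\le\be\Lambda^{c'}w(J)^{1/2}\qquad\text{for all admissible }J .
\end{equation}

\emph{Step 5: all blocks are admissible.} The first cell is admissible by $(P_l)$. Suppose $J=[l\tau,v]$ is admissible. The initial values and the inputs of $Z_J$ and $X$ differ by at most $C\be\Lambda^c$. So \eqref{stab} and \eqref{EJ} give $\sup_J|X_n-X|\le\be\Lambda^{c''}$, with $c''$ independent of $v$. For large $K$ this is at most $\be K$, and $J$ remains admissible when the next cell is added. Thus every block is admissible, and the first bound of $(P_{l+1})$ holds.

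For the second bound, let the new family consist of the members of $\mathcal Z$ and the solutions $Z^{u,z,y}$, each extended by $X$, together with the concatenations at $l\tau$ of any two of these. Its size is polynomial in $K$. The bound follows from $(P_l)$ and \eqref{EJ}, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
The equation creates an error on $[0,1]$, and on $[1,2]$ multiplies it by a lognormal factor selected by its order of magnitude.

Let $\chi$ be smooth, supported in $(-\frac12,\frac12)$ and equal to $1$ on $[-\frac14,\frac14]$. Take $c_j=1$ for the first assertion and $c_j=(\log j)^{-1/4}$ for the second. Define
\[
G(t,z)=z\sum_{j\ge3}c_j\,\chi\big(\sqrt{\log(1/|z|)}-j\big)\cos(2\pi jt)\qquad(0<|z|<1),
\]
and $G(t,z)=0$ otherwise. The terms have disjoint supports in $z$, and the $z$-derivative of the $j$th term is bounded by $Cc_j$. So $G(t,\cdot)$ is Lipschitz uniformly in $t$, and is continuously differentiable if $c_j\to0$. Let $X(0)=0$ and
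\[
\alpha(t,x)=\begin{pmatrix}1\\x_1\end{pmatrix}\ \ (t<1),\qquad
\alpha(t,x)=\begin{pmatrix}0\\G\big(t,x_2-\frac12(x_1^2-1)\big)\end{pmatrix}\ \ (1\le t\le2).
\]
Conditions $(A_1)$ and $(A_2)$ hold. The solution equals $(W,\frac12(W^2-t))$ on $[0,1]$ and is constant afterwards. The scheme is exact in the first coordinate. With $\eps_n=\sqrt{\log n/(3n)}$, the error $Z_n$ in the second coordinate satisfies
\[
Z_n(1)=-\eps_nq_n(\one_{[0,1]}),\qquad dZ_n=G(t,Z_n(\kappa_n(t)))\,dW\ \text{ on }[1,2].
\]

Put $L_j=\lceil e^{2j^2}\rceil$. Call $j$ \emph{good} if $\eps_n/2\le|Z_n(1)|\le2\eps_n$ for some $n\in[L_j,2L_j]$. By Proposition \ref{Pscalar}, $\PP(j\text{ is good})\to1$. So, with probability tending to $1$ as $J\to\infty$, at least half of the integers in $[J,2J)$ are good. The variables $\gamma_j=\int_1^2\cos(2\pi jt)\,dW$ are independent of each other and of $\F_1$, and are normal with variance $1/2$. In particular $\PP(\gamma_j\ge\frac12\sqrt{\log j})=j^{-1/4+o(1)}$. Hence, with probability tending to $1$, some good $j\in[J,2J)$ satisfies
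\begin{equation}\label{big}
\gamma_j\ge\tfrac12\sqrt{\log j}.
\end{equation}
Almost surely there are thus infinitely many such $j$.

For $n\in[L_j,2L_j]$ and $n\le l<2n$ put $g_l=c_j\int_{l/n}^{(l+1)/n}\cos(2\pi jt)\,dW$. These are independent centred normal variables of variance at most $1/n$. By the Borel--Cantelli lemma, almost surely for all large $j$ and all such $n$,
\[
\max_l|g_l|\le\tfrac12,\qquad\sum_lg_l^2\le2,\qquad\sup_{1\le t\le2}\Big|\int_1^t\cos(2\pi js)\,dW(s)\Big|\le\log j .
\]
Since $x-x^2\le\log(1+x)\le x$ for $|x|\le\frac12$, the logarithms of all partial products of the factors $1+g_l$ are $\mathcal O(\log j)$.

Let $j$ be large and good, and let $n$ be as in the definition. Then $\log(1/|Z_n(1)|)=j^2+\mathcal O(\log j)$. Moreover, $G(t,z)=c_jz\cos(2\pi jt)$ whenever $|\log(1/|z|)-j^2|\le j/4$. By induction on $l$, the values $Z_n(l/n)$ stay in this range and $Z_n((l+1)/n)=(1+g_l)Z_n(l/n)$. If \eqref{big} holds, then
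\[
|Z_n(2)|\ge\tfrac12\eps_n\exp(c_j\gamma_j-2)\ge\tfrac12\eps_n\exp\big(\tfrac12c_j\sqrt{\log j}-2\big).
\]
For $c_j=1$ the first assertion follows, because $\log\log n=2\log j+\mathcal O(1)$ and $1/(2\sqrt2)>1/3$. For $c_j=(\log j)^{-1/4}$ the exponent still tends to infinity, which gives the second.
\end{proof}

\begin{thebibliography}{99}
\bibitem{CCH} C. Chen, X. Chen and J. Hong, Almost sure asymptotics of numerical errors for SDEs with additive noise, arXiv:2611.16457 (2026).
\bibitem{Cl} E. Cl\'ement, Pseudo-moderate deviations in the Euler method for real diffusion processes, \emph{Stoch. Stoch. Rep.} 72 (2002).
\bibitem{Da} A. M. Davie, Differential equations driven by rough paths: an approach via discrete approximation, \emph{Appl. Math. Res. Express} (2007).
\bibitem{Dv} B. Davis, On the $L^p$ norms of stochastic integrals and other martingales, \emph{Duke Math. J.} 43 (1976).
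\bibitem{PKL} V. H. de la Pe\~na, M. J. Klass and T. L. Lai, Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws, \emph{Ann. Probab.} 32 (2004).
\bibitem{F} H. Finkelstein, The law of the iterated logarithm for empirical distributions, \emph{Ann. Math. Statist.} 42 (1971).
\bibitem{G} I. Gy\"ongy, A note on Euler's approximations, \emph{Potential Anal.} 8 (1998).
\bibitem{GS} I. Gy\"ongy and S. Sabanis, A note on Euler approximations for stochastic differential equations with delay, \emph{Appl. Math. Optim.} 68 (2013); arXiv:1212.3567.
\bibitem{JP} J. Jacod and P. Protter, Asymptotic error distributions for the Euler method for stochastic differential equations, \emph{Ann. Probab.} 26 (1998).
\bibitem{Jin} D. Jin, Large deviation principle of error of Euler--Maruyama method for stochastic differential equations, arXiv:2611.32764 (2026).
\bibitem{KN} P. E. Kloeden and A. Neuenkirch, The pathwise convergence of approximation schemes for stochastic differential equations, \emph{LMS J. Comput. Math.} 10 (2007).
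\bibitem{KP} T. G. Kurtz and P. Protter, Wong--Zakai corrections, random evolutions, and simulation schemes for SDEs, in \emph{Stochastic Analysis}, Academic Press, 1991, 331--346.
\bibitem{MG} T. M\"uller-Gronbach, The optimal uniform approximation of systems of stochastic differential equations, \emph{Ann. Appl. Probab.} 12 (2002).
\bibitem{ST} T. Shardlow and P. Taylor, On the pathwise approximation of stochastic differential equations, \emph{BIT} 56 (2016); arXiv:1409.2362.
\bibitem{S} V. Strassen, An invariance principle for the law of the iterated logarithm, \emph{Z. Wahrsch. Verw. Gebiete} 3 (1964).
\end{thebibliography}

\end{document}
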